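\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\p}{p_{\text{P}}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Hp}{\mathcal{H}_{\text{ph}}}
\newcommand{\Mn}{\mathcal{M}}

\title{Composite particles in fractional quantum gravity phenomenology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Composite particles in fractional quantum gravity phenomenology}
\institute{}

\abstract{
A Planck-scale term proportional to $p^{\alpha}$, $0<\alpha<2$, in the dispersion relation of elementary particles has been argued to drive cold atoms into a deep infrared regime governed by fractional quantum mechanics. This letter determines what a bound state inherits from such a term. For $N$ constituents in $d$ dimensions, we prove that the nonanalyticity of the centre-of-mass energy is postponed to order $N\alpha+(N-1)d$, for any coupling and any statistics, and that this index is optimal. Atoms therefore have no deep infrared regime. The correction acts instead on their internal motion, where it can be tested much more precisely. With the cosmic microwave background as the preferred frame and the single-particle nuclear model, published $^{21}$Ne data exclude corrections with unit coefficient suppressed by up to $1.2$ powers of the Planck scale, for $0.01\le\alpha\le1.8$. This is twice the power reached with condensates. The coefficient of the linear correction is bounded by $7\times10^{-6}$, five orders of magnitude below the limit from atom interferometry.
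}

\begin{document}

\maketitle

\section{Introduction}

A quantized spacetime may leave traces in the kinematics of ordinary particles, and modified dispersion relations (MDRs) are the usual way to parametrize them \cite{review1,review2}. Corrections that grow rapidly with momentum are best sought in astrophysics. Those involving a power of momentum below two gain importance as a particle slows down, so they have been sought in the laboratory, with the slowest matter available.

The best studied infrared correction is linear in momentum and in the Planck length $\ell_{\text{P}}$, with a dimensionless coefficient $\xi$ expected to be of order one. Atom recoil measurements reached this level of sensitivity in \cite{recoil}, and a rough estimate $\xi\lesssim10^{-1}$ was obtained from harmonic oscillators in \cite{wagner}. A detailed analysis of recent atom interferometers gives $|\xi|<2$ and finds that $\xi\approx1.2$ would reconcile two determinations of the fine-structure constant \cite{iruv}. Hydrogen spectroscopy has also been examined \cite{lemos}.

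Var\~ao, Lobo and Bezerra \cite{vlb} allowed a real power $\alpha$ of the momentum and a real power $\beta$ of the Planck scale, which connects the subject to fractional quantum mechanics \cite{laskin}. They conjectured a deep infrared regime, in which the fractional term dominates the kinetic energy and fractal dimensions emerge. From its absence in rubidium condensates they inferred an excluded region of the $(\alpha,\beta)$ plane. That region covers $0.6<\alpha<1.6$ at $\beta=1/2$ and ends near $\beta=0.6$.

The condensate and interferometer analyses assign the MDR to the centre of mass of an atom. In \cite{vlb} the MDR is taken to be exact for elementary particles, and the atom is assumed to inherit it with a rescaled coefficient. Which power of momentum does a bound state actually inherit? Can it enter the deep infrared regime? If not, where is the correction visible? We answer the first two questions with a nonperturbative composition law, and the third with a much larger exclusion region.

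\section{Modified dispersion relations for composite particles}

We set $\hbar=c=1$. For an elementary particle of mass $m$, the nonrelativistic MDR of \cite{vlb} is
\begin{align}
E&=\frac{p^2}{2m}+D|p|^{\alpha},\qquad 0<\alpha<2,\label{eq:mdr}\\
D&=\tfrac12\,\epsilon\,m^{1-\alpha},\qquad \epsilon=\xi_{\alpha,\beta}\,(m/\p)^{\beta},\label{eq:eps}
\end{align}
where $\p$ is the Planck momentum. At speed $v=|p|/m$, the ratio of the second term to the first is $\epsilon v^{\alpha-2}$. The deep infrared regime is where this ratio is large.

For $N\ge2$ interacting particles in $d$ dimensions, first quantization gives
\begin{equation}\label{eq:H}
H=\sum_{i=1}^{N}\Big(\frac{p_i^2}{2m_i}+D_i|p_i|^{\alpha}\Big)+V ,
\end{equation}
with $V=\sum_{i<j}V_{ij}(x_i-x_j)$. The $D_i$ are real and may have either sign. The $V_{ij}$ may be Hermitian matrices in spin. We assume that they are infinitesimally bounded relative to the Laplacian, as Coulomb and Yukawa potentials are for $d=3$. Identical particles have the same masses, couplings and interactions.

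The total momentum $P=\sum_ip_i$ is conserved. Put $M=\sum_im_i$, $\mu_i=m_i/M$ and $p_i=q_i+\mu_iP$, so that $\sum_iq_i=0$. At fixed $P$ we have $H=P^2/2M+h(P)$, where
\begin{equation}\label{eq:h}
h(P)=h_0+\sum_iD_i\,|q_i+\mu_iP|^{\alpha}
\end{equation}
and $h_0=\sum_iq_i^2/2m_i+V$. This operator acts on the space $\Hs$ of wave functions of the relative coordinates and spins. We write $\Hp$ for the subspace with the correct exchange symmetry. The eigenvalues of $P^2/2M+h(P)$ on $\Hp$ are the dispersion relations of the composite particle.

For equal constituents, setting $q_i=0$ in \eqref{eq:h} gives $N^{1-\alpha}D|P|^{\alpha}$. This is the prescription $\p\to N\p$ of \cite{macro}, adopted in \cite{vlb}. It requires $\mu_i|P|\gg|q_i|$, whereas a slow bound state is in the opposite limit.

\section{Fractional quantum mechanics of bound states}

The operator $|p|^{\alpha}$ generates L\'evy flights, with an amplitude proportional to $|y|^{-\sigma}$ for a jump $y$, where
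\begin{equation}
\sigma=d+\alpha .
\end{equation}
A bound state can make a long jump only if all its constituents do. This suggests an amplitude $|y|^{-N\sigma}$, that is, a L\'evy index
\begin{equation}\label{eq:law}
\alpha_N=N\sigma-d=N\alpha+(N-1)d .
\end{equation}
For $N=2$ this is the familiar picture of a tightly bound lattice pair moving by a second-order process. Pairs with power-law hopping have been studied in spin chains \cite{macri,kranzl}. We are not aware of an earlier proof of \eqref{eq:law}, or of its use for MDRs.

We measure nonanalyticity with the H\"older--Zygmund classes $\Lambda^s$. Let $\Delta_Qf(P)=f(P+Q/2)-f(P-Q/2)$. A bounded continuous $f$ is in $\Lambda^s$ if $|\Delta_Q^{\nu}f|\le C|Q|^s$ for one, and then every, integer $\nu>s$. Such a function has continuous derivatives of all orders below $s$. Locally, the class is preserved by products and by composition with smooth functions \cite{runst}. The model of a function with regularity exactly $\Lambda^s$ is $|P|^s$, multiplied by $\ln|P|$ if $s$ is an even integer.

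The composition law consists of two statements.

\textbf{(a)} \textit{Let $e$ be an isolated eigenvalue of $h(P_0)$ on $\Hp$, of finite multiplicity $r$. For $P$ near $P_0$, the $r$ energies arising from this level are the eigenvalues of a Hermitian matrix $\mathcal{E}(P)$ with entries in $\Lambda^{\alpha_N}$. No smallness of the $D_i$ is required.}

\textbf{(b)} \textit{Let the particles be spinless, and distinguishable or bosonic. Suppose that the $V_{ij}$ vanish at infinity and that $h_0$ has an isolated ground state. Put $D_i=\lambda\bar D_i$ with all $\bar D_i\ne0$. For every sufficiently small $\lambda\ne0$, the ground-state energy $E(P)$ belongs to no class $\Lambda^s$ with $s>\alpha_N$ near $P=0$.}

Three tools in the proof are borrowed. They are the comparison of stable and relativistic stable processes \cite{ryznar}, conjugation by momentum shifts \cite{ct}, and the single-big-jump estimate for heavy tails \cite{foss}. The main step is to share $P$ among the constituents in an arbitrary way, so that each supplies its own factor $|y|^{-\sigma}$.

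\subsection{Regularity of the dispersion relation}

We first separate the long jumps. For $u\ge0$ one has $u^{\alpha/2}=c_\alpha\int_0^\infty(1-e^{-ut})\,t^{-1-\alpha/2}dt$, with $c_\alpha=\alpha/[2\Gamma(1-\alpha/2)]$. Applying this to $u=p^2$ and $u=p^2+\delta^2$ gives, for any $\delta>0$,
\begin{align}
|p|^{\alpha}&=(p^2+\delta^2)^{\alpha/2}-\int dy\,j(y)\,e^{ip\cdot y},\label{eq:split}\\
j(y)&=c_\alpha\int_0^\infty\frac{dt}{t^{1+\alpha/2}}\,(1-e^{-\delta^2t})\,\frac{e^{-y^2/4t}}{(4\pi t)^{d/2}} .\nonumber
\end{align}
Setting $p=0$ shows that $\int j=\delta^{\alpha}$. Rescaling $t$ by $y^2$ shows that, for some $\kappa>0$,
\begin{equation}\label{eq:tail}
0<j(y)\le\kappa|y|^{-\sigma},\qquad \lim_{|y|\to\infty}|y|^{\sigma}j(y)=\kappa .
\end{equation}
Accordingly $h(P)=h_\delta(P)-W(P)$, where $h_\delta$ contains the smooth part of \eqref{eq:split} and
\begin{equation}
W(P)=\sum_iD_i\int dy\,j(y)\,e^{i(q_i+\mu_iP)\cdot y} .
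\end{equation}
The norm of $W$ is at most $J=\delta^{\alpha}\sum_i|D_i|$. It can be made as small as we wish, whatever the couplings.

Let $6\gamma$ be the distance from $e$ to the rest of the spectrum of $h(P_0)$ on $\Hp$, and let $\mathcal{C}$ be the circle of radius $3\gamma$ about $e$. Fix $\delta$ so that $J\le\gamma/2$. The resolvent of $h(P)$ is norm continuous in $P$. Hence, for $P$ in a small ball $\Omega$ about $P_0$, the spectra of $h(P)$ and $h_\delta(P)$ on $\Hp$ stay at distance at least $2\gamma$ from $\mathcal{C}$.

A single jump does not preserve the exchange symmetry, and the spectrum on all of $\Hs$ may cross $\mathcal{C}$. We therefore choose a smooth function $0\le\theta\le1$ on the real line, equal to $0$ within distance $\gamma$ of $\mathcal{C}$ and to $1$ at distance $2\gamma$ or more. For $z\in\mathcal{C}$ define
\begin{equation}\label{eq:G}
G=\frac{\theta(h_\delta(P))}{h_\delta(P)-z} .
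\end{equation}
This operator acts on all of $\Hs$, has norm at most $1/\gamma$, and equals the resolvent of $h_\delta(P)$ on $\Hp$. Since $W$ preserves $\Hp$, for compactly supported $\phi,\phi'\in\Hp$ we obtain
\begin{align}
f(P)&\equiv\langle\phi,(h(P)-z)^{-1}\phi'\rangle\nonumber\\
&=\sum_{n\ge0}\langle\phi,G(WG)^n\phi'\rangle .\label{eq:neumann}
\end{align}

Next we share the total momentum. Given $k=(k_1,\dots,k_N)$, put $P=\sum_ik_i$ and
\begin{equation}
u_i=k_i-\mu_iP,\qquad U_k=e^{-i\sum_iu_i\cdot x_i} .
\end{equation}
Since $\sum_iu_i=0$, the unitary $U_k$ acts on $\Hs$. It commutes with $V$ and obeys $U_kq_iU_k^{-1}=q_i+u_i$. It thus turns $q_i+\mu_iP$ into $q_i+k_i$.

The vectors $\phi_k=U_k\phi$ and $\phi'_k=U_k\phi'$ are smooth in $k$. So is $G_k=U_kGU_k^{-1}$, in operator norm and uniformly in $z$. To see this, take $b$ large and set $R_k=U_k(h_\delta+b)^{-1}U_k^{-1}$. All $k$-derivatives of $U_kh_\delta U_k^{-1}$ are bounded relative to the Laplacian, so $R_k$ is smooth. As a function of $R_k$, the operator $G_k$ is $g(R_k)$, where $g(s)=s/[1-(b+z)s]$ near $s=0$ and $g$ can be chosen smooth with compact support. Write $g(R_k)=\int\hat g(t)e^{itR_k}dt$. By Duhamel's formula the $k$-derivatives of $e^{itR_k}$ grow at most polynomially in $t$, while $\hat g$ decays faster than any power. This proves the claim.

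Conjugating every factor in \eqref{eq:neumann} by $U_k$ gives
\begin{align}
f\Big(\sum_ik_i\Big)=\sum_{n\ge0}\sum_{i_1,\dots,i_n}\int&\prod_{a=1}^{n}D_{i_a}j(y_a)\,dy_a\nonumber\\
&\times e^{i\sum_ik_i\cdot Y_i}F(k).\label{eq:shared}
\end{align}
Here $Y_i=\sum_{a:\,i_a=i}y_a$ is the sum of the jumps of particle $i$, and
\begin{equation*}
F(k)=\langle\phi_k,G_ke^{iq_{i_1}\cdot y_1}G_k\cdots e^{iq_{i_n}\cdot y_n}G_k\phi'_k\rangle .
\end{equation*}
The exponentials in $F$ are unitary and independent of $k$. A derivative of order at most $L$ acts on at most $L$ of the other $n+3$ factors. On compact sets of $k$ with $P\in\Omega$, it is therefore bounded by $C_L(n+3)^L\gamma^{-n}$, uniformly in the jumps.

Take a smooth cutoff $\chi(P)$ supported in $\Omega$ and equal to one near $P_0$. Take also a smooth, compactly supported $\chi_1(u_1,\dots,u_{N-1})$ of unit integral. Multiply \eqref{eq:shared} by $\chi\chi_1e^{-iP\cdot Y}$ and integrate over all the $k_i$. The left side becomes the Fourier transform $\widehat{\chi f}(Y)$. On the right side the phase is $-\sum_ik_i\cdot(Y-Y_i)$. Integrating by parts $L\ge N\sigma$ times bounds the $k$-integral by
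\begin{equation}
C\,(n+3)^L\gamma^{-n}\prod_{i=1}^N\langle Y-Y_i\rangle^{-\sigma},
\end{equation}
where $\langle Y\rangle=(1+Y^2)^{1/2}$.

The integrals over the jumps now factorize over the particles. For a particle making $l\ge0$ jumps,
\begin{align}
\int\Big\langle Y-\sum_{a=1}^{l}y_a\Big\rangle^{-\sigma}&\prod_{a=1}^{l}j(y_a)\,dy_a\nonumber\\
&\le C\,(l+1)^{\sigma+1}\delta^{\alpha l}\langle Y\rangle^{-\sigma},\label{eq:bigjump}
\end{align}
with $C$ independent of $l$. This is immediate for $|Y|\le1$. Otherwise, one of the $l+1$ vectors $y_1,\dots,y_l,Y-\sum_ay_a$ has length at least $|Y|/(l+1)$. We bound its factor pointwise, using \eqref{eq:tail} if it is a jump, and integrate over the other $l$ vectors. Summing over the $l+1$ possibilities gives \eqref{eq:bigjump}.

Collecting the factors, we find
\begin{equation}\label{eq:decay}
|\widehat{\chi f}(Y)|\le\frac{C}{\langle Y\rangle^{N\sigma}}\sum_{n\ge0}(n+3)^{L+N(\sigma+1)}\Big(\frac{J}{\gamma}\Big)^{n}.
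\end{equation}
The series converges because $J\le\gamma/2$. For $\nu>\alpha_N$ it follows that
\begin{equation*}
|\Delta_Q^{\nu}(\chi f)|\le C\!\int\!\frac{\min(2,|Q||Y|)^{\nu}}{|Y|^{N\sigma}}\,dY=C'|Q|^{\alpha_N}.
\end{equation*}
Thus $\chi f\in\Lambda^{\alpha_N}$, uniformly in $z\in\mathcal{C}$.

Finally, let $\Pi(P)$ be the spectral projection of $h(P)$ on $\Hp$ for the interior of $\mathcal{C}$. Choose compactly supported $\phi_1,\dots,\phi_r\in\Hp$ close to an orthonormal basis of the level. The matrices
\begin{equation*}
B_{ab}=\langle\phi_a,\Pi\phi_b\rangle,\qquad T_{ab}=\langle\phi_a,h\Pi\phi_b\rangle
\end{equation*}
are contour integrals of functions $f$ and $zf$, so they are in $\Lambda^{\alpha_N}$ near $P_0$. There $B$ is positive definite, and the vectors $\Pi\phi_a$ form a basis of the range of $\Pi$. After orthonormalizing them, the energy is represented by
\begin{equation}\label{eq:Eeff}
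\mathcal{E}(P)=\frac{P^2}{2M}+B^{-1/2}\,T\,B^{-1/2}.
\end{equation}
This proves (a).

\subsection{Optimality of the index}

Under the hypotheses of (b), the ground state $\psi$ of $h_0$ on $\Hs$ is simple, strictly positive and exponentially decaying \cite{rs}. It is symmetric in identical bosons, so we may work on $\Hs$. Call its energy $e_0$, and fix $\delta=1$ and $P_0=0$.

For complex $\lambda$ in a small disc, the preceding proof applies with $G$ replaced by the true resolvent of $h_\delta$ on a circle about $e_0$. The constants are uniform in $\lambda$, and $E=P^2/2M+T/B$ is analytic in $\lambda$. Fix an even $\nu>\alpha_N$. Then $|\Delta_Q^{\nu}E(0)|\le C|Q|^{\alpha_N}$ throughout the disc. By Cauchy's estimates, the orders above $N$ in $\lambda$ contribute at most $C|\lambda|^{N+1}|Q|^{\alpha_N}$ to this difference.

For the remaining orders we use the Rayleigh--Schr\"odinger series. Let $X=h(P)-h_0$, and let $S$ be the reduced resolvent, equal to $(h_0-e_0)^{-1}$ on $\psi^{\perp}$ and to zero on $\psi$. The term of order $n$ is $(-1)^{n-1}\langle\psi,X(SX)^{n-1}\psi\rangle$, plus products of expectation values that each contain fewer than $n$ factors $X$. Split every $X$ into smooth parts and jumps by \eqref{eq:split}.

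An expectation value in which some particle $i$ makes no jump is a smooth function of $P$. Indeed, after conjugation by $U_k$ it depends on $k_i$ only through $U_k\psi$, $U_kSU_k^{-1}$ and the smooth parts of $X$, and $P$ can be varied by varying $k_i$ alone. Up to a smooth function, the orders $n\le N$ therefore add up to
\begin{equation}\label{eq:orderN}
-D_1\cdots D_N\int\prod_{i=1}^Nj(y_i)\,dy_i\;e^{iP\cdot Y}\,\Phi(y),
\end{equation}
where now $Y=\sum_i\mu_iy_i$ and, with a sum over permutations,
\begin{equation*}
\Phi(y)=\sum_{\pi}\langle\psi,e^{iq_{\pi1}\cdot y_{\pi1}}S\cdots S\,e^{iq_{\pi N}\cdot y_{\pi N}}\psi\rangle .
\end{equation*}

Write $y_i=Y+\eta_i$, so that $\sum_i\mu_i\eta_i=0$. Replacing $\psi$ and $S$ in $\Phi$ by $U_k\psi$ and $U_kSU_k^{-1}$ multiplies $\Phi$ by $e^{-i\sum_iu_i\cdot\eta_i}$. The $u$-derivatives of the new expression are bounded uniformly in $y$. Hence $|\Phi|\le C_L\langle\eta\rangle^{-L}$ for every $L$. In particular, the region $\max_i|\eta_i|>|Y|/2$ contributes a smooth function to \eqref{eq:orderN}, and we discard it.

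We now let $|Y|\to\infty$ at fixed $\eta$. For a set $A$ of particles, put $\tau_A=\exp(iY\cdot\sum_{i\in A}q_i)$. This is the identity when $A$ contains all the particles. We may thus replace each $y_i$ in $\Phi$ by $\eta_i$, provided the $l$-th factor $S$ is replaced by $\tau_AS\tau_A^{-1}$ with $A=\{\pi1,\dots,\pi l\}$.

Let $h_A$ be $h_0$ without the interactions between $A$ and its complement. By the HVZ theorem its spectrum lies strictly above $e_0$ \cite{rs}. For smooth, compactly supported $\varphi$, we have $\tau_Ah_0\tau_A^{-1}\varphi\to h_A\varphi$ and $\langle\tau_A\psi,\varphi\rangle\to0$. The identity $S(h_0-e_0)=1-|\psi\rangle\langle\psi|$ then gives $\tau_AS\tau_A^{-1}(h_A-e_0)\varphi\to\varphi$. The vectors $(h_A-e_0)\varphi$ are dense and $S$ is bounded, so
\begin{equation}
\tau_AS\tau_A^{-1}\to(h_A-e_0)^{-1}\quad\text{strongly}.
\end{equation}
These resolvents and the translations $e^{iq_i\cdot\eta_i}$ are injective and preserve positivity. Since $\psi>0$, the amplitude $\Phi$ tends to a limit $\Phi_\infty(\eta)>0$.

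By \eqref{eq:tail} and dominated convergence, integration over $\eta$ leaves an integrable function of $Y$ that is asymptotic to $\kappa^N|Y|^{-N\sigma}\int\Phi_\infty\,d\eta$. At $P=0$, the difference $\Delta_Q^{\nu}$ replaces $e^{iP\cdot Y}$ by $[2i\sin(Q\cdot Y/2)]^{\nu}$, which has a fixed sign. Rescaling $Y$ by $|Q|$, we obtain
\begin{equation}\label{eq:sharp}
\frac{|\Delta_Q^{\nu}E(0)|}{|Q|^{\alpha_N}}=K|D_1\cdots D_N|+O(|\lambda|^{N+1})+o(1)
\end{equation}
as $Q\to0$, with $K>0$ independent of $\lambda$. For small $\lambda\ne0$ the right side stays away from zero, which proves (b).

The nonanalytic term of a composite is thus of order $|P|^{\alpha_N}$, and it carries $N\beta$ inverse powers of the Planck momentum. For $\alpha=1$ and $d=3$ the index is $5$ for hydrogen. For $^{87}$Rb, with $124$ nucleons and electrons, it is at least $493$.

\subsection{The deep infrared regime}

For $d\ge2$ and $N\ge2$, eq.~\eqref{eq:law} gives $\alpha_N>2$, so $\mathcal{E}(P)$ has two continuous derivatives. Suppose that $V$ conserves parity and that the level at $P=0$ has definite parity. Choosing the $\phi_a$ with that parity makes $\mathcal{E}$ even. Every branch then obeys
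\begin{equation}\label{eq:nodir}
E(P)-E(0)=O(P^2)
\end{equation}
at any coupling. The ratio of the correction to the Galilean energy stays bounded as $P\to0$, so \textit{the composite has no deep infrared regime}. The only case with $\alpha_N<2$ is a pair on a line with $\alpha<1/2$.

The correction that remains is small. Let $D_i=\lambda\bar D_i$, and consider a level of $h_0$ that stays unsplit at $P=0$, such as a single angular momentum multiplet. At fixed $\delta$ the operator $G_k$ is also smooth in real $\lambda$, so \eqref{eq:decay} holds for the $\lambda$-derivatives of $f$. The last term of \eqref{eq:Eeff} is constant at $\lambda=0$, and its second $P$-derivatives are therefore $O(\lambda)$. Uniformly near $P=0$,
\begin{equation}
E(P)-E(0)=\frac{P^2}{2M}\,[1+O(\lambda)] .
\end{equation}
The low-momentum contribution to $\int dP\,e^{-t[E(P)-E(0)]}$ then scales as $t^{-d/2}$ at large $t$. The infrared spectral dimension is $d$, whereas an elementary particle with $D>0$ has $2d/\alpha$.

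For a spherical level in $d=3$, the identity $\nabla^2|q|^{\alpha}=\alpha(\alpha+1)|q|^{\alpha-2}$ gives the effective mass $M_*$ to first order,
\begin{equation}\label{eq:mass}
\frac{M}{M_*}-1=\frac{\alpha(\alpha+1)}{6}\sum_i\mu_i\epsilon_i\langle v_i^{\alpha-2}\rangle ,
\end{equation}
where $v_i=|q_i|/m_i$. The enhancement $v^{\alpha-2}$ survives, but it involves the internal speeds. These are about $0.2$ for nucleons, while the speed of a picokelvin rubidium atom is about $10^{-13}$. Cooling the atom does not increase the effect.

If the MDR holds for the constituents, the centre-of-mass term tested in \cite{recoil,iruv,vlb} is therefore absent. One may postulate it for whole atoms, but it does not follow from \eqref{eq:H}.

\section{Experimental bounds}

The Hamiltonian \eqref{eq:H} is not Galilean invariant, so it singles out an inertial frame. By \eqref{eq:h}, the internal levels of a body depend on its velocity $w=P/M$ in that frame. Clock comparisons of the Hughes--Drever type detect such a dependence \cite{kl}. They were applied to quantum gravity corrections polynomial in momentum in \cite{suv,mp}, using the motion of the Earth relative to a cosmic frame. We apply the same idea to the fractional term. As in \cite{vlb}, nucleons are counted as elementary.

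Let $m$ be the nucleon mass and ${\bf v}_i=q_i/m$. To first order in $\epsilon$, a nuclear multiplet is perturbed by $\frac12\epsilon m\sum_i|{\bf v}_i+w|^{\alpha}$. We expand in $w$, which is much smaller than the internal speeds. Odd orders vanish by parity, and the anisotropy first appears in the term
\begin{equation}\label{eq:aniso}
\delta H=-\frac{\alpha(2-\alpha)}{4}\,\epsilon m\sum_iv_i^{\alpha-2}\,(\hat{\bf v}_i\cdot w)^2 .
\end{equation}
For nuclear spin $I$, the Wigner--Eckart theorem reduces its rank-two part to one number,
\begin{equation}\label{eq:moment}
\Mn_\alpha=\langle I,I|\sum_iv_i^{\alpha-2}P_2(\cos\vartheta_i)|I,I\rangle ,
\end{equation}
where $P_2$ is the Legendre polynomial and $\vartheta_i$ is the polar angle of ${\bf v}_i$.

Smiciklas \etal\ \cite{neon} searched for a rank-two shift in $^{21}$Ne, which has $I=3/2$ and closed electron shells. They reported limits on a perturbation $-c_{jk}p_jp_k/m$. To do so, they assumed a $d_{3/2}$ valence neutron of kinetic energy $E_k=5$~MeV. This amounts to assigning the value $\Mn^{\text{ref}}=-2E_k/5m=-2.13\times10^{-3}$ to the moment \eqref{eq:moment} with weight $v^2$. Both perturbations are proportional to the same spin tensor, so their limits apply to
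\begin{equation}\label{eq:map}
c_{jk}=\frac{\alpha(2-\alpha)}{4}\,\epsilon\,\frac{\Mn_\alpha}{\Mn^{\text{ref}}}\,w_jw_k .
\end{equation}
The factor $\Mn^{\text{ref}}$ only undoes their conversion from the measured signal.

In equatorial coordinates, the signal at twice the sidereal frequency gave \cite{neon}
\begin{align*}
c_-=c_{XX}-c_{YY}&=(1.4\pm1.7)\times10^{-29},\\
c_Z=c_{XY}+c_{YX}&=(-1.2\pm1.4)\times10^{-29}.
\end{align*}
We treat the errors as independent and Gaussian. Adding $2.45$ times the larger error to the modulus of the central value gives $|c_-+ic_Z|<6.0\times10^{-29}$ at $95\%$ confidence or better.

By \eqref{eq:map}, $c_-+ic_Z$ is proportional to $(w_X+iw_Y)^2$. The Sun moves through the cosmic microwave background (CMB) at $370$~km/s towards declination $-7^{\circ}$ \cite{planck}, and the Earth's orbit changes $w$ by at most $30$~km/s. In this frame, any time average of $(w_X+iw_Y)^2$ has modulus at least $(337\ \text{km/s})^2$, or $1.26\times10^{-6}$ in our units. We conclude that
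\begin{equation}\label{eq:bound0}
\alpha(2-\alpha)\,|\epsilon\,\Mn_\alpha|<4.1\times10^{-25}.
\end{equation}
This inequality does not depend on a nuclear model.

To isolate $\epsilon$, we use the single-particle (Schmidt) model, as in \cite{kl,neon}. It gives $\Mn_\alpha=-\langle v^{\alpha-2}\rangle/5$. No radial wave function is needed, because Jensen's inequality implies
\begin{equation}
\langle v^{\alpha-2}\rangle\ge\langle v^2\rangle^{(\alpha-2)/2}\ge4^{2-\alpha}
\end{equation}
whenever $\langle v^2\rangle\le1/16$, that is, for $E_k\le29$~MeV. This covers both the value used in \cite{neon} and the value of about $23$~MeV implied by the $d_{3/2}$ entry of \cite{brown}. With $m/\p=7.7\times10^{-20}$, the result is
\begin{equation}\label{eq:bound}
|\xi_{\alpha,\beta}|\,(7.7\times10^{-20})^{\beta}<\frac{2.1\times10^{-24}}{4^{2-\alpha}\,\alpha(2-\alpha)} .
\end{equation}
For $|\xi_{\alpha,\beta}|=1$, the excluded region is $\beta<\beta_*(\alpha)$, where
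\begin{equation}\label{eq:beta}
\beta_*=\frac{23.68+0.602\,(2-\alpha)+\log_{10}[\alpha(2-\alpha)]}{19.11}.
\end{equation}
Representative values are listed in table~\ref{tab:bounds}. We stop at $\alpha=1.8$ because relativistic effects, which \eqref{eq:H} omits, are of relative order $v^2/(2-\alpha)$. First-order perturbation theory fails only at very small $\beta$, where the predicted shift is already more than fifteen orders of magnitude too large.

\begin{table}
\caption{Upper limits on $|\xi_{\alpha,1}|$, and the power $\beta_*$ below which $|\xi_{\alpha,\beta}|=1$ is excluded, for the CMB frame and the single-particle nuclear model.}
\label{tab:bounds}
\begin{center}
\begin{tabular}{ccc}
\hline
$\alpha$ & limit on $|\xi_{\alpha,1}|$ & $\beta_*$\\
\hline
$0.01$ & $9\times10^{-5}$ & $1.21$\\
$0.25$ & $6\times10^{-6}$ & $1.27$\\
$0.5$ & $5\times10^{-6}$ & $1.27$\\
$1$ & $7\times10^{-6}$ & $1.27$\\
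$1.5$ & $2\times10^{-5}$ & $1.24$\\
$1.8$ & $6\times10^{-5}$ & $1.22$\\
\hline
\end{tabular}
\end{center}
\end{table}

Since $\beta_*$ is concave, all $\beta\le1.2$ are excluded for $0.01\le\alpha\le1.8$, for both signs of the correction. Over this interval the region contains that of \cite{vlb}. It also contains the lines $\beta=1/2$ and $\beta=2/3$, motivated there by horizon fluctuations, and the line $\beta=1$ of ordinary first-order Planck suppression.

The linear correction is written in \cite{iruv} as $\ell mp$, so that $\xi_{1,1}=2\ell/\ell_{\text{P}}$. Our limit reads
\begin{equation}\label{eq:linear}
|\xi_{1,1}|<7\times10^{-6},\qquad|\ell|<4\times10^{-6}\,\ell_{\text{P}} .
\end{equation}
It is five orders of magnitude below the bound $|\ell|<\ell_{\text{P}}$ of \cite{iruv}, and four below the estimate of \cite{wagner}. Under our assumptions, nucleons cannot have the value $\ell=(0.60\pm0.12)\,\ell_{\text{P}}$ proposed in \cite{iruv} for atoms.

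Two inputs limit these numbers. The first is the frame. The bound scales as the inverse square of the equatorial speed, so a speed of $30$~km/s would weaken the limit on $|\xi_{1,1}|$ to about $10^{-3}$.

The second is the nuclear moment, which we have not computed with many-body wave functions. For the weight $v^2$, Brown \etal\ \cite{brown} find a strong cancellation by core polarization. Their total has about half the size of the single-particle value and the opposite sign. A similar or stronger cancellation may affect $\Mn_\alpha$, which could even vanish at isolated values of $\alpha$. A tenfold reduction would weaken \eqref{eq:bound} tenfold, but would lower $\beta_*$ by only $0.05$. To allow $\xi_{1,1}=1$, the moment $\Mn_1$ would have to be below $10^{-5}$ of its single-particle value.

\section{Final remarks}

We have proved a composition law for fractional dispersion relations. A bound state of $N$ particles with L\'evy index $\alpha$ has an energy of regularity $N\alpha+(N-1)d$, for any coupling and statistics. The index is attained by ground states of distinguishable particles or bosons at weak coupling. We have not determined whether Fermi statistics can raise it. In either case, an atom does not inherit the deep infrared regime of its constituents.

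The same coupling of internal and translational motion gives a more sensitive test than cooling does. Existing clock-comparison data bound the product \eqref{eq:bound0} without a nuclear model. In the single-particle model they move the boundary of the excluded region from $\beta\approx0.6$ to beyond $\beta=1.2$. A many-body calculation of $\Mn_\alpha$ would remove the main uncertainty in this figure.

Both results concern additive momenta and a preferred frame, as in \eqref{eq:H}. They do not cover deformed relativity, in which the addition of momenta is also modified. The bounds also treat nucleons as elementary. If the MDR is assigned to quarks instead, the corresponding question for a relativistic, confined system remains open.

\end{document}
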